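\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exclusive Turns Against Front-Running Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canidio and Danos show that a commit-reveal protocol prevents front-running when the attacker finds it hard to guess what to commit. We remove this condition. In their model, we give a smart-contract protocol that prevents every attack, whatever its severity, and that lets a legitimate competitor buy priority. Users book an exclusive turn before saying what they want to do, and two bookings in the same block either cancel each other or forfeit a deposit. We then ask whether protection against attackers with arbitrary stakes is compatible with fully efficient competition among honest users. For anonymous protocols in which idle users stay silent it is not, however the messages are encrypted. If users have $T$ blocks in which to enter, the largest share of the first-best value that such a protocol can guarantee is an explicit constant between $T/(T+2)$ and $T/(T+1)$. Our protocol attains this constant, and it is optimal for every distribution of values.\\
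\textbf{Keywords}: Front running, Game theory, MEV, Mechanism design, commit-reveal
\end{abstract}

\section{Introduction}

A transaction sent to a blockchain such as Ethereum is public before it is executed, and its position in the block is for sale \citep{daian2020}. Selling positions is useful when two users have found the same opportunity, because the one who values it more can pay to go first. It is harmful when the buyer knows of the opportunity only from reading the other's transaction. \citet{canidio2024} turn this distinction into a definition: a player is a legitimate competitor if he would pay for priority without seeing the other transaction, and an attacker if he would not. Their main result is that a commit-reveal protocol stops those attackers for whom guessing is hard.

An example shows how many attackers remain. A contract pays a bounty $V$ to the first person who names the faulty component of a system with 100 components. With probability $1/100$ there is a fault, equally likely to be anywhere, and Alice finds it. A regular message costs 1, and a message that overtakes Alice's costs 20. Bob knows nothing about the system. A blind claim earns him $V/10{,}000$ on average, so he is an attacker as long as $V\le 200{,}000$. Under commit-reveal, however, he can wait for Alice's commitment, commit a guess at cost 1, and pay 20 only when her reveal shows that the guess was right. This is profitable as soon as $V>120$.

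This paper has two aims. The first is to cover the whole range of attacks. We study a protocol in which a user first \emph{books} a turn, with a message that has no content, and later acts in a block reserved for her. Booking early costs more than booking late, and the earliest booking wins. If two bookings arrive in the same block, the contract either cancels both or keeps a deposit from each. Reacting to a booking is then never profitable, so priority can only be bought in ignorance. With two booking blocks, every attacker is deterred and legitimate competitors still enter (Proposition~\ref{prop:main}). In the example, Bob stays out exactly when $V\le 200{,}000$. The protocol uses two messages, as commit-reveal does, and one more block. If the contract can settle at the end of a block, one message suffices and there is no extra delay (Section~\ref{sec:single}).

The second aim is to find out how much competition can survive full protection. One would like a protocol that stops every attack and always serves the honest user with the highest value. We show that none exists, if users are anonymous, their messages are visible, and those with nothing to do stay silent. Any such protocol that resists attackers with arbitrary stakes must serve nobody when two users open in the same block (Lemma~\ref{lem:race}). This allows us to solve the design problem exactly. With suitable prices, booking is the most efficient of these protocols for every distribution of values (Proposition~\ref{prop:optimal}). With $n$ users and $T$ booking blocks, it secures a share $\alpha_T$ of the first-best value, where
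\begin{equation}\label{eq:alpha}
\alpha_0=0,\qquad \alpha_T=\left(\frac{n-1}{n-\alpha_{T-1}}\right)^{n-1},
\end{equation}
and no larger share can be guaranteed (Proposition~\ref{prop:share}).

We also consider contracts that can neither cancel nor ask for a large deposit. With a refundable deposit of one regular fee, and with the same fees and delay as commit-reveal, booking stops every attack that commit-reveal stops and others besides (Proposition~\ref{prop:small}). In the example it raises the threshold from 120 to 2{,}200.

\paragraph{Prior work}
The two-player model, the definition of an attack and the benchmark result are those of \citet{canidio2024}, whose protocol simplifies the submarine commitments of \citet{breidenbach2018}. The weaknesses of hiding only the content of a message are known. \citet{eskandari2019} note that an attacker can make many commitments and open only some, and \citet{chen2026} recall that an encrypted transaction still gives him something to react to.

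The work closest to our protocol is \citet{gans2022}. They eliminate front-running of a single legitimate claimant by threatening to give the reward to nobody, and they remark that a contract could simply burn it whenever it is claimed twice. Our cancellation rule is this idea. For several legitimate claimants they suggest shortening the window in which claims are collected, which favors the earliest claimant regardless of value. We combine cancellation with priced booking blocks so as to restore competition, and we prove that cancellation is necessary and that the combination is optimal.

\citet{chen2026} deter front-running through a lottery weighted by powers of the bids. Their solution needs no cancellation. On the other hand, it changes the ordering rule of the chain, the attacker values the reward as the user does, and the deterring bid leaves the user at most a fraction $\gamma/(1+\gamma)$ of the reward, where $\gamma$ is the fraction of a bid that a loser pays. In Proposition~\ref{prop:main} the user pays two regular fees, whatever the reward. \citet{avarikioti2026} use verifiable delay functions to ensure that a transaction created after seeing the victim's comes too late. Our attacker may also prepare messages in advance and then choose which to release.

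Several of our tools are borrowed. Serving users in the order of their first messages appears in the commit-reveal scheme discussed by \citet{zhang2023}. The equivalence between a descending price and a sealed bid is due to \citet{vickrey1961}, and our prices follow the payment formula of \citet{myerson1981}. \citet{blumrosen2007} show that cutoff strategies are optimal in auctions with few possible bids. Finally, recursion~\eqref{eq:alpha} is known in wireless networking, where it gives the highest probability that the first transmission on a channel does not collide \citep{tay2004,shah2010}. Our contribution is to show that it also governs the efficiency of protocols against front-running.

\section{The problem: attacks that survive commitment}\label{sec:model}

We recall the model of \citet{canidio2024}. A smart contract $SC$ executes at most one message from a finite set $\Sigma$. The players are $A$ (Alice) and $B$ (Bob). A state $s$ is drawn from a known distribution on a finite set, and only $A$ observes it. Her best message in state $s$ is $\sigma_A(s)$, which earns her $P_A(s)$ if it is executed. If a message $b$ from $B$ is executed instead, she earns nothing and he earns $u(b,s)$. The function $u$ is arbitrary and may take negative values.\footnote{In the notation of Canidio and Danos, $u(b,s)=\tilde P_B(b,\sigma_A^{**}(s),s)$, where $\sigma_A^{**}(s)$ is what $A$ sends when she expects no attack. We credit $B$ with this payoff whenever his message is executed, even if $A$ never gets to send hers.}

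In each block, $A$ moves first, having read the earlier blocks. Then $B$ sees her message in the mempool and moves. A regular message costs $c>0$, and regular messages are included in the order in which they are sent. Player $B$ may instead pay $f>c$ for a fast message, which gets ahead of $A$'s with probability $q>0$, independently of $s$. Every message is included in the block for which it is sent. Payoffs in block $t$ are discounted by $\beta^{t-1}$, where $0<\beta\le1$. Equilibrium means perfect Bayesian equilibrium.

Call a state \emph{active} if $P_A(s)>c+c/\beta$, so that $A$ is willing to pay for two messages, and \emph{idle} otherwise. Active states have positive probability. For their main result, Canidio and Danos also assume that $A$ chooses her message naively, that $\sigma_A$ is a bijection, that $P_A(s)$ never lies in $[c,c+c/\beta]$, and that each player commits once. We need none of these restrictions. In particular, $B$ may send any number of messages from any number of addresses.

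\paragraph{Attackers vs.\ legitimate competitors.}
Let
\[
U\equiv\max_{b\in\Sigma}E[u(b,s)]
\]
be what priority is worth to $B$ when he has observed nothing. Following Canidio and Danos, $B$ is an \emph{attacker} if
\begin{equation}\label{eq:attacker}
qU\le f,
\end{equation}
and a \emph{legitimate competitor} otherwise.

\paragraph{What commitment achieves.}
Under commit-reveal, a message is valid only if its hash was posted in an earlier block. Having seen $A$ commit, $B$ can commit some $b$ and decide after her reveal whether to race. This option is worth
\[
\pi\equiv\max_{b\in\Sigma}E\big[\max\{q\,u(b,s)-f,0\}\ \big|\ s\text{ active}\big].
\]
Proposition~2 of \citet{canidio2024} states that commit-reveal prevents front-running if $\pi\le c/\beta$ and fails to do so otherwise. When it succeeds, $A$ earns $\max\{\beta(P_A(s)-c)-c,0\}$.

An attacker can have $\pi>c/\beta$ for two reasons. The reveal tells him what $A$ wants to do while he can still overtake her, and the commitment tells him that she wants to do something. To stop every attacker, a protocol must make both pieces of information useless.

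\section{Preventing front-running via exclusive turns}\label{sec:protocol}

The \emph{booking protocol} has a booking period, made of blocks $1,\dots,T$, with prices $r_1,\dots,r_T$. A booking is a message with no content. Booking in block $t$ costs $r_t$, paid to $SC$, on top of the fee for the message. The first block that contains a booking is the \emph{closing block}, and later bookings are ignored.

If the closing block contains one booking, the address that sent it gets the \emph{turn}: in block $T+1$, $SC$ executes a message from this address and from no other. If the turn is not used, nothing is executed. If the closing block contains several bookings, there is a \emph{collision}, and the contract applies one of two rules, fixed in advance.
\begin{itemize}
\item \emph{Cancellation.} No message is executed.
\item \emph{Queueing with deposit $d$.} Each booking in the closing block forfeits a deposit $d$. These bookings receive turns in blocks $T+1,T+2,\dots$, in their order of inclusion, until one turn is used. Without a collision the deposit is returned, and we ignore the interest on it.
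\end{itemize}
Cancellation needs no deposit and no knowledge of payoffs. Queueing never destroys the opportunity.

\subsection{Equilibrium}

Let $H\ge0$ be an upper bound on $u$. Suppose that the earlier blocks contain no booking and that $B$ sees a booking by $A$ in the mempool. If he stays out, he earns zero. If he books, once or many times, there is a collision. Under cancellation he then earns at most $-c$, and under queueing at most $H-d-c$. Neither bound depends on his beliefs or on the order of inclusion, which proves our first result.

\begin{lemma}[No reaction]\label{lem:noreaction}
Suppose that collisions are cancelled, or queued with $d\ge H$. In every equilibrium, if $A$ is the first to book, then $B$ does not book in the same block.
\end{lemma}

It remains to price priority. Take $T=2$ and set
\begin{equation}\label{eq:prices}
K\equiv\max\left\{\frac fq,\ c+\frac{c}{\beta^2}\right\},\qquad r_1=\beta^2(K-c)-c\ \ge 0,\qquad r_2=0.
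\end{equation}
Booking in block 2 is free apart from the fee, and booking in block 1 amounts to \emph{buying priority}. Consider a player who books alone and then sends, in block 3, a message worth $v$. This player earns
\begin{equation}\label{eq:earlylate}
\beta^2(v-K)\ \text{ by booking in block 1},\qquad \beta^2\Big(v-c-\frac c\beta\Big)\ \text{ by booking in block 2}.
\end{equation}
Since $K\ge c+c/\beta$, the second amount is at least the first. Hence, whatever $B$ does, $A$ cannot earn more than
\begin{equation}\label{eq:Apayoff}
\beta\max\{\beta(P_A(s)-c)-c,\ 0\}.
\end{equation}

Suppose that $A$ does not buy priority in any state. Then $B$ learns nothing from the empty mempool in block 1. If he books in that block, $A$ sends nothing afterwards, so he still knows nothing when his turn comes. By \eqref{eq:earlylate}, he earns $\beta^2(U-K)$ if he uses the turn optimally, and he makes a loss if he leaves it unused. Additional bookings cannot help, since they cost money and cause a collision.

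Now let $U\le K$ and consider the following strategies. Player $A$ is silent in block 1, and books in block 2 if and only if the state is active and block 1 is empty. On any turn of hers she sends $\sigma_A(s)$ if $P_A(s)>c$. Player $B$ is silent in block 1 and never books after seeing a booking by $A$. Elsewhere he plays a best response.\footnote{In particular, if $A$ is still silent in block 2, then $B$ infers that the state is idle and may use the contract himself. This takes nothing from $A$.} Player $A$ obtains her upper bound \eqref{eq:Apayoff}. Player $B$ earns at least zero, would earn at most zero by buying priority, and would lose by reacting to a booking. These strategies therefore form an equilibrium. If $U<K$ and $A$ is not allowed to buy priority, then $B$ strictly prefers not to buy it either, and by Lemma~\ref{lem:noreaction} she secures \eqref{eq:Apayoff} in every equilibrium.

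Finally, let $U>K$ and take any equilibrium in which $A$ does not buy priority. Then $B$ can earn $\beta^2(U-K)>0$ by buying it. If he waits instead, Lemma~\ref{lem:noreaction} implies that $A$ books and gets the turn in every active state, so that he can win only in idle states. We have proved the following.

\begin{proposition}[All attacks are prevented]\label{prop:main}
Let $T=2$, let prices be given by \eqref{eq:prices}, and let collisions be cancelled, or queued with $d\ge H$.
\begin{enumerate}
\item[(i)] In no equilibrium does $B$ front-run a booking or a message of $A$.
\item[(ii)] If $U\le K$, and in particular if $B$ is an attacker, there is an equilibrium in which $A$'s message is executed in every active state and she earns \eqref{eq:Apayoff}. If $U<K$ and only $B$ can pay for priority, as in \citet{canidio2024}, she earns \eqref{eq:Apayoff} in every equilibrium.
\item[(iii)] If $U>K$, then in every equilibrium in which $A$ does not buy priority, $B$ participates and earns at least $\beta^2(U-K)>0$. If moreover $u\le0$ in idle states, he buys priority in every such equilibrium.
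\end{enumerate}
\end{proposition}

The quantity $\pi$ has disappeared, so the severity of the attack no longer matters. The inequality $U>K$ says precisely that $B$ is a legitimate competitor and that his expected gain covers two regular fees. When $f/q\ge c+c/\beta^2$, the protocol therefore separates attackers from competitors exactly where definition~\eqref{eq:attacker} does. Its prices depend on $c$, $f$, $q$ and $\beta$ alone.

When both players can buy priority, we do not claim uniqueness. For instance, $A$ might buy it in her best states while $B$ bids for the remaining ones. By part (i), this is competition and involves no front-running. We study competition next.

\section{The limits of prevention: competing honest users}\label{sec:many}

There are now $n\ge2$ honest users. User $i$ privately observes a \emph{rank} $y_i$, and ranks are independent and uniform on $[0,1]$. Having her message executed is worth $Q(y_i)$ to her, net of the fee for that message. The function $Q$ is bounded and nondecreasing. For some $0<p<1$, it is zero on $[0,1-p]$, where the user is \emph{idle}, and positive on $(1-p,1]$, where she is \emph{active}. Any bounded distribution of active users' values can be written in this way.

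The message that an active user wants executed may depend on her rank and on a common variable $\omega$ that she observes, such as the correct answer to a question. This variable lies in a finite set $\Omega$ and is independent of the ranks. The state is $s=(\omega,y_1,\dots,y_n)$, and $B$ has a bounded payoff function $u(b,s)$. We write $Y=\max_i y_i$.

\paragraph{Protocols.}
A \emph{protocol} consists of a contract and of a strategy that all users follow. It lasts a finite number $N$ of blocks. In each block, each user sends at most one message, which may depend on her private information, her private coins and the earlier blocks. Users generate their own addresses, and the total payment that they attach to their messages is bounded. Their messages are ordered uniformly at random. Player $B$ then sees these messages and sends his own. If he sends at most $n-1$ fast messages against a single user message, all of them get ahead of it, in the order he chose, with probability at least $\eta>0$, whatever else has happened.\footnote{Thus $\eta=q$ if fast messages succeed together, and $\eta=q^{n-1}$ if they succeed independently.}

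The contract may use public coins. It sees the content, the sending address and the order of the messages. It does not see who controls an address or what was paid to validators, so users are anonymous. It executes at most one message of $\Sigma$, on behalf of an address that has sent something, and the owner of this address is the \emph{winner}. Messages are otherwise unrestricted and may contain commitments, ciphertexts, bids or deposits.

A protocol is \emph{on demand} if idle users never send anything. It has \emph{horizon} $T$ if no user sends a message after block $T$ while all earlier blocks are empty. Commit-reveal is on demand, with horizon 1. The \emph{efficiency} of a protocol is the expected value of the winner when $B$ stays out, counting zero if there is no winner and leaving aside other payments and discounting. The \emph{first best} is $E[Q(Y)]$.

When priority is sold at several prices, an uninformed player can choose to outbid only the users with low values, and this is not an attack. We therefore call $B$ a \emph{pure attacker} if he would not gain from any such bid, even if it were free:
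\begin{equation}\label{eq:pure}
E\big[u(b,s)\,\one\{Y\le x\}\big]\le0\qquad\text{for all }b\in\Sigma\text{ and }x\in[1-p,1].
\end{equation}
Taking $x=1$ shows that a pure attacker satisfies \eqref{eq:attacker}. A protocol is \emph{attack-proof} if no pure attacker can earn a positive expected payoff against users who follow it. We keep this requirement weak in order to strengthen the upper bound. The booking protocol will satisfy a stronger one.

\subsection{What every attack-proof protocol must do}

Fix an on-demand protocol and run it without $B$. Let $E_i$ be the event that user $i$ sends a message in the first nonempty block and that another user wins. Suppose that one of these events has probability $\varepsilon>0$. By symmetry we may take it to be $E_1$. We construct a pure attacker who makes a profit.

Let $u(b,s)=V>0$ if some user is active, and $u(b,s)=-V/(1-p)^n$ if all are idle. The left side of \eqref{eq:pure} equals $V(x^n-(1-p)^n)-V<0$, so $B$ is a pure attacker.

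His strategy is to imitate users $2,\dots,n$. He guesses $\omega$ uniformly at random, draws ranks and coins for $n-1$ fictitious users, and runs their strategies on the real chain. If one of them wants to send a message before any real message has appeared, on the chain or in the current mempool, he gives up. Otherwise he sends their messages for them. In each block he draws a uniformly random order of their messages and of the real message, if there is one. He sends as fast messages those that should precede the real one, and the others as regular messages. He stops if the imitation becomes impossible or would take his spending above $C$, the most that $n-1$ users following the protocol could spend if all their messages were fast. The constant $C$ does not depend on $V$.

Compare this attack with the run of the protocol among real user 1 and the fictitious users, with the true $\omega$ and the same coins and orders. In that run, $E_1$ has probability $\varepsilon$. Conditional on that run, the following three things happen together with probability at least $(1-p)^{n-1}\eta^N/|\Omega|$: real users $2,\dots,n$ are idle, $B$ guesses $\omega$, and all his fast messages get ahead. If they do and $E_1$ occurs, then $B$ does not give up, and by induction on the blocks the attack produces the same chain as the run. A fictitious user then wins, which means that $B$ wins.

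When all real users are idle, $B$ sees no message, sends none, and cannot win. Every win therefore pays him $V$, and his expected payoff is at least
\begin{equation}\label{eq:attackpayoff}
\beta^N\,\frac{(1-p)^{n-1}\eta^N\varepsilon}{|\Omega|}\,V-C,
\end{equation}
which is positive for large $V$.\footnote{The loss in the idle state is needed only because the designer knows $p$. Suppose that the same contract and the same behavior of active users must serve for every activity rate $p'\le p$, and let $u=0$ when all users are idle. The same imitation wins with probability at least $p'(1-p)^{n-1}\eta^N\varepsilon/|\Omega|$ and costs at most $np'C$ in expectation. For large $V$ it is thus profitable for all $p'$, while \eqref{eq:attacker} holds once $qnp'V\le f$.}

In an attack-proof protocol, therefore, every $E_i$ has probability zero. If there is a winner and she is not the only sender in the first nonempty block, then some $E_i$ occurs. This establishes the next lemma.

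\begin{lemma}[The winner must be first and alone]\label{lem:race}
In every on-demand, attack-proof protocol, with probability one, either there is no winner or the winner is the only user who sends a message in the first nonempty block.
\end{lemma}

Bids that are written inside messages thus cannot select among users. Only the time of a user's first message can.

\subsection{The optimal protocol}

For cutoffs $1=z_0\ge z_1\ge\dots\ge z_T\ge0$, define
\[
W(z)\equiv n\sum_{t=1}^T z_t^{\,n-1}\int_{z_t}^{z_{t-1}}Q(y)\,dy,\qquad W_T\equiv\max\{W(z): z_T\ge1-p\}.
\]
The maximum exists by continuity. The quantity $W(z)$ is the efficiency obtained when ranks in $(z_t,z_{t-1}]$ book in block $t$ and collisions are cancelled.

\paragraph{Upper bound.}
Take an on-demand, attack-proof protocol with horizon $T$. Let $\tau_i\in\{1,\dots,T,\infty\}$ be the block in which user $i$ would send her first message if the chain stayed empty. Condition on $\omega$ and on the public coins. The pairs $(y_i,\tau_i)$ are then independent and identically distributed, with $y_i$ uniform. Put $z_t=\Pr\{\tau_i>t\}$. Idle users are silent, so $z_T\ge1-p$.

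By Lemma~\ref{lem:race}, user $i$ wins only if $\tau_i<\tau_j$ for all $j\ne i$. Writing $a_t=z_t^{\,n-1}$ and $a_{T+1}=0$, conditional efficiency is therefore at most
\begin{align*}
n\sum_{t=1}^T a_t\,E\big[Q(y_1)\one\{\tau_1=t\}\big]
&=n\sum_{t=1}^T(a_t-a_{t+1})\,E\big[Q(y_1)\one\{\tau_1\le t\}\big]\\
&\le n\sum_{t=1}^T(a_t-a_{t+1})\int_{z_t}^1Q(y)\,dy\;=\;W(z)\;\le\;W_T.
\end{align*}
The first inequality holds because $a_t\ge a_{t+1}$, the event $\{\tau_1\le t\}$ has probability $1-z_t$, and $Q$ is nondecreasing. Averaging over $\omega$ and the public coins shows that efficiency is at most $W_T$. Note that we did not require the users' strategy to be an equilibrium.

\paragraph{Prices.}
Now let $z$ attain $W_T$, and consider the booking protocol with cancellation. We want each user to book in block $t$ whenever her rank exceeds $z_t$ and no booking has appeared, and to use her turn if she gets it. Let $w_t$ be the right limit of $Q$ at $z_t$, with $w_t=Q(1)$ if $z_t=1$. Define the prices by
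\begin{equation}\label{eq:optprices}
\beta^{t-1}z_{t-1}^{\,n-1}(c+r_t)=\beta^T\sum_{j=t}^T(a_j-a_{j+1})\,w_j,
\end{equation}
where again $a_t=z_t^{\,n-1}$ and $a_{T+1}=0$. In particular $c+r_t\ge0$.\footnote{A negative $r_t$ is a partial refund of the fee. No refund is needed if every active user's value is at least $3c/\beta^T$. Indeed, when $z_t<z_{t-1}$, the right derivative of $W$ in $z_t$ is at least $n z_t^{\,n-2}w_t\,[(n-1)z_{t-1}-nz_t]$, so optimality forces $z_t\ge(1-1/n)z_{t-1}$. Then \eqref{eq:optprices} gives $c+r_t\ge\beta^T(1-1/n)^{n-1}w_T\ge\beta^Tw_T/e\ge c$.}

Suppose that the other users behave in this way. Booking twice, or after the closing block, is useless, so a user only has to choose when to book if the chain stays empty. If she chooses block $t$, she pays $c+r_t$ with probability $z_{t-1}^{\,n-1}$ and wins with probability $a_t$. By \eqref{eq:optprices}, a user of rank $y$ then expects
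\[
\beta^T\sum_{j=t}^T(a_j-a_{j+1})\,\big(Q(y)-w_j\big),
\]
and never booking corresponds to the empty sum. The $j$-th term is nonnegative if $y>z_j$ and nonpositive if $y\le z_j$. The sum is thus largest when $t$ is the first remaining block with $y>z_t$, and she should not book if there is no such block. The proposed behavior is therefore an equilibrium. It is on demand, has horizon $T$, and has efficiency $W_T$.

\paragraph{Attacks.}
Against these users, $B$ wins only by booking alone in the closing block. He can do so in block $t$ only if $Y\le z_t$, and in that case no user sends anything before his turn. Whenever he wins, he has therefore observed nothing but silence. His behavior along the silent history is a possibly random choice of a block $t$ and a message $b$, independent of $s$. Bookings at other histories bring him nothing and cost $c+r_t\ge0$ or more. For any $u$, his best payoff is thus the larger of zero and
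\begin{equation}\label{eq:blind}
\max_{t,\,b}\ E\Big[\big(\beta^T(u(b,s)-c)-\beta^{t-1}(c+r_t)\big)\,\one\{Y\le z_t\}\Big].
\end{equation}
This is what he would get from a sealed bid, made in ignorance and paid only if it wins. By \eqref{eq:pure}, it is at most zero for a pure attacker. Together, these three steps give our second main result.

\begin{proposition}[Optimality]\label{prop:optimal}
For every $n$, $Q$ and $T$, an on-demand, attack-proof protocol with horizon $T$ has efficiency at most $W_T$. The booking protocol with cancellation and prices \eqref{eq:optprices} attains $W_T$ in equilibrium and is attack-proof. In this equilibrium the winner, if there is one, is a user with the highest value, and no $B$ can do better than to stay out or to make a blind bid as in \eqref{eq:blind}.
\end{proposition}

\subsection{The cost of full protection}

We now compare $W_T$ with the first best. Let $\tau_1,\dots,\tau_n$ be independent and identically distributed on $\{1,\dots,T,\infty\}$, and let $D$ be the event that their minimum is finite and attained only once. Let $\alpha_T$ be the largest possible value of $\Pr(D)$. We repeat the short computation of \citet{tay2004}. Writing $\rho=\Pr\{\tau_i>1\}$ and conditioning on the first block gives $\alpha_0=0$ and
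\[
\alpha_T=\max_{0\le\rho\le1}\ \big\{n(1-\rho)\rho^{n-1}+\rho^n\alpha_{T-1}\big\}.
\]
The derivative is $n\rho^{n-2}[\,n-1-(n-\alpha_{T-1})\rho\,]$. The maximum is thus at $\rho=(n-1)/(n-\alpha_{T-1})$, where it equals $\rho^{n-1}$. This is recursion \eqref{eq:alpha}.

To estimate $\alpha_T$, put $\ell_T=1-\alpha_T$, so that $1/\alpha_T=(1+\ell_{T-1}/(n-1))^{n-1}$. For $0<\ell\le1$ we have
\[
1+\ell\ \le\ \Big(1+\frac{\ell}{n-1}\Big)^{n-1}\le\ e^{\ell}\ \le\ \frac{2+\ell}{2-\ell}.
\]
It follows that $1/\ell_T-1/\ell_{T-1}$ lies between $1/2$ and $1$, and equals $1$ when $n=2$. Since $\ell_0=1$, we obtain $1+T/2\le1/\ell_T\le1+T$.

Next we show that the share $\alpha_T$ can be secured for every $Q$. Take a distribution that attains $\alpha_T$, let $z_t=\Pr\{\tau_i>t\}$, and realize it by setting $\tau_i=t$ when $y_i\in(z_t,z_{t-1}]$ and $\tau_i=\infty$ when $y_i\le z_T$. On $D$ the earliest user has rank $Y$, so $W(z)=E[Q(Y)\one_D]$. Conditional on $Y\le x$, the times $\tau_i$ are still independent and identically distributed, so $\Pr(D\mid Y\le x)\le\alpha_T$. Hence, for all $x$,
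\[
\Pr(D\text{ and }Y>x)\ \ge\ \alpha_T-\alpha_T\Pr\{Y\le x\}\ =\ \alpha_T\Pr\{Y>x\}.
\]
For each $v\ge0$, the event $\{Q(Y)>v\}$ has the form $\{Y>x\}$ up to a null set. Integrating over $v$ gives $W(z)\ge\alpha_T E[Q(Y)]$. Replacing each $z_t$ by $\max\{z_t,1-p\}$ leaves the integrals in $W(z)$ unchanged and does not lower their coefficients. Therefore $W_T\ge\alpha_T E[Q(Y)]$.

No larger share can be guaranteed. If every active user has value 1, then $W(z)$ is the probability of $D$ for all cutoffs with $z_T\ge1-p$, so $W_T\le\alpha_T$. The first best is $1-(1-p)^n$, which tends to 1 as $p\to1$.

Finally, the first best is not attained for any $Q$. If $z_T=1$, nobody books. Otherwise, let $t$ be the first block with $z_t<1$. With positive probability all ranks exceed $z_t\ge1-p$, and the resulting collision loses a positive value. We collect these conclusions.

\begin{proposition}[The exact cost of protection]\label{prop:share}
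For every $n\ge2$, $T\ge1$ and $Q$,
\[
\alpha_T\,E[Q(Y)]\ \le\ W_T\ <\ E[Q(Y)],
\]
where $\alpha_T$ is given by \eqref{eq:alpha}. For each $n$ and $T$, $\alpha_T$ is the largest constant for which the first inequality holds for all $Q$. Moreover,
\[
\frac{T}{T+2}\ \le\ \alpha_T\ \le\ \frac{T}{T+1},
\]
with equality on the right when $n=2$.
\end{proposition}

For instance, 38 booking blocks secure 95\% of the first best for any number of users and any distribution of values. No on-demand, attack-proof protocol can guarantee this with a horizon below 19.

\section{Discussion}

\subsection{Small deposits}

Return to the model of Section~\ref{sec:model}, and suppose that the contract can afford no cancellation, no large deposit and no extra block. Take $T=1$, $r_1=0$, and queueing with deposit $d$. Players then compete through fast messages, as they do without any protocol. Let
\[
U_1\equiv\max_{b\in\Sigma}E[u(b,s)\mid s\text{ active}].
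\]

Suppose that $A$ books exactly in the active states, and that $B$ responds with several bookings, $j$ of them fast. A turn behind hers is worthless, because she will use her own. He gets a turn ahead of hers with probability at most $jq$. She stays silent until her turn, so on such a turn he knows only that the state is active. His payoff is therefore at most
\[
j\,\big(q\beta\max\{U_1-c,0\}-f-d\big),
\]
and a single fast booking attains this bound with $j=1$. If he stays out, $A$'s strategy is optimal, since it gives her the turn at the lowest possible cost.

To compare with commit-reveal, note that $\pi\ge qU_1-f$. Thus $\pi\le c/\beta$ implies $q\beta U_1\le\beta f+c\le f+c$, and we obtain the following.

\begin{proposition}[Small deposits]\label{prop:small}
Let $T=1$ and $r_1=0$, and let collisions be queued with deposit $d$. There is an equilibrium in which $A$ books exactly in the active states and $B$ never books after her if and only if
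\[
q\beta(U_1-c)\le f+d.
\]
In it, $A$ earns $\max\{\beta(P_A(s)-c)-c,0\}$, as she does when commit-reveal succeeds. With $d=c$, the condition holds whenever $\pi\le c/\beta$.
\end{proposition}

The improvement is strict. In the example of the introduction, $U_1=V/100$ and the condition reads $V\le2{,}200$.

\subsection{Cancellation vs.\ deposits}

Proposition~\ref{prop:main} can do without cancellation because the deposit is chosen with a bound on $B$'s stake in mind. Lemma~\ref{lem:race} shows that some such bound is indispensable. If an on-demand protocol ever selects a winner after two users open in the same block, then by \eqref{eq:attackpayoff} a pure attacker with a large enough stake profits from it. The threat to serve nobody, on which \citet{gans2022} rely, therefore cannot be avoided by an on-demand protocol that is to work for all stakes.

\subsection{Multiple and better-informed attackers}

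The argument for Lemma~\ref{lem:noreaction} does not depend on what $B$ knows or on what other attackers do. The equilibrium of Proposition~\ref{prop:main}(ii) thus survives with any number of attackers, each with his own payoff function, provided that $H$ bounds all these functions if queueing is used. Each attacker loses by reacting to $A$, and each earns at most zero by buying priority. Whatever contest they hold in idle states does not affect her. Likewise, if $B$ observes a private signal about $s$, the equilibrium survives as long as \eqref{eq:attacker} holds conditional on each value of the signal.

\section{Extensions to the protocol}

Both extensions concern the two-player model of Section~\ref{sec:model}.

\subsection{A single message}\label{sec:single}

Some contracts can settle at the end of a block without a further call. For example, a registry can record a claim and treat it as valid once the relevant block is over. Such a contract can use the message itself as the booking. It accepts messages of $\Sigma$ in blocks 1 and 2, and at the end of block 2 it executes the message in the closing block, provided that there is only one.

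Let $K'=\max\{f/q,\,c/\beta\}$, $r_1=\beta K'-c$ and $r_2=0$. The two payoffs in \eqref{eq:earlylate} become $\beta(v-K')$ and $\beta(v-c)$. Player $B$ now sees the content of $A$'s message, but reacting to it still earns him at most $-c$. Buying priority against an $A$ who never does so earns him $\beta(U-K')$, which is at most zero for an attacker. As in Proposition~\ref{prop:main}(ii), against every attacker there is then an equilibrium in which $A$ earns $\beta\max\{P_A(s)-c,0\}$. In every active state this exceeds by $c$ what she earns under commit-reveal, even when commit-reveal succeeds.

\subsection{Booking in advance}

One can avoid both cancellation and deposits by giving up the requirement that the protocol be on demand. Take $T=1$, $r_1=0$ and queueing with $d=0$, and let the booking block take place before $A$ learns the state. Suppose that $\beta E[\max\{P_A(s)-c,0\}]>c$, so that she wants to book. Suppose also that $u\le0$ whenever $P_A(s)\le c$, so that a turn behind hers is worthless.

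Her booking now carries no information. The argument for Proposition~\ref{prop:small} applies with $U$ in place of $U_1$, and bounds the payoff from $j$ fast bookings by $j(q\beta\max\{U-c,0\}-f)$. Under \eqref{eq:attacker} this is negative for $j\ge1$, so no attacker books. The drawback is that $A$ pays $c$ even when she turns out to have nothing to do, which makes this variant suitable for frequent users.

\section{Conclusion}

We end with the limitations of these results.

As in the basic model of \citet{canidio2024}, an attacker can reorder messages but cannot keep them out of a block. If he could exclude a booking, he could replace it with his own. In practice each of our blocks should be a window long enough to guarantee inclusion, which multiplies the delay.

Our players care only about their own payoffs. A vandal can cause a collision at the cost of a booking, and the imitation behind Lemma~\ref{lem:race} shows that every on-demand, attack-proof protocol is exposed to such a player. Cancellation must also be final, because an attacker who has seen a cancelled booking would enter a repeated round with information. Applications that cannot accept this should use queueing, where the vandal loses as large a deposit as his victim. In addition, the protocol executes one message per round, so it fits prizes and registrations better than busy exchanges.

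The prices in Proposition~\ref{prop:optimal} depend on the number of users and on the distribution of their values, and we have shown that one equilibrium is optimal, not that all are. Finally, the upper bound concerns protocols that are on demand and that resist all stakes. It does not cover schemes that hide a user's first message in other traffic, such as submarine commitments or the obfuscated protocol of Canidio and Danos. We leave open how much efficiency a given amount of such traffic, or a given bound on the attacker's stake, can buy.

\begin{thebibliography}{99}

\bibitem[Avarikioti et~al.(2026)]{avarikioti2026}
Avarikioti, Z., D.~Karakostas, K.~Kreder, and S.~Shastry (2026).
Slow and steady: Preventing MEV with verifiable delays. arXiv:2608.13271.

\bibitem[Blumrosen et~al.(2007)]{blumrosen2007}
Blumrosen, L., N.~Nisan, and I.~Segal (2007).
Auctions with severely bounded communication. \emph{Journal of Artificial Intelligence Research} 28, 233--266.

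\bibitem[Breidenbach et~al.(2018)]{breidenbach2018}
Breidenbach, L., P.~Daian, F.~Tram\`er, and A.~Juels (2018).
Enter the Hydra: Towards principled bug bounties and exploit-resistant smart contracts. In \emph{27th USENIX Security Symposium}.

\bibitem[Canidio and Danos(2024)]{canidio2024}
Canidio, A. and V.~Danos (2024).
Commitment against front-running attacks. \emph{Management Science} 70(7), 4429--4440. arXiv:2301.13785.

\bibitem[Chen et~al.(2026)]{chen2026}
Chen, H., X.~Zheng, J.~Li, and I.~Eyal (2026).
Time is money: Incentivized causal transaction ordering. arXiv:2607.11496.

\bibitem[Daian et~al.(2020)]{daian2020}
Daian, P., S.~Goldfeder, T.~Kell, Y.~Li, X.~Zhao, I.~Bentov, L.~Breidenbach, and A.~Juels (2020).
Flash Boys 2.0: Frontrunning in decentralized exchanges, miner extractable value, and consensus instability. In \emph{IEEE Symposium on Security and Privacy}, 910--927.

\bibitem[Eskandari et~al.(2019)]{eskandari2019}
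Eskandari, S., S.~Moosavi, and J.~Clark (2019).
SoK: Transparent dishonesty: Front-running attacks on blockchain. arXiv:1902.05164.

\bibitem[Gans and Holden(2022)]{gans2022}
Gans, J.~S. and R.~Holden (2022).
A Solomonic solution to ownership disputes: An application to blockchain front-running. arXiv:2202.10950.

\bibitem[Myerson(1981)]{myerson1981}
Myerson, R.~B. (1981).
Optimal auction design. \emph{Mathematics of Operations Research} 6(1), 58--73.

\bibitem[Shah et~al.(2010)]{shah2010}
Shah, V., N.~B. Mehta, and R.~Yim (2010).
Optimal timer based selection schemes. \emph{IEEE Transactions on Communications} 58(6). arXiv:0909.1241.

\bibitem[Tay et~al.(2004)]{tay2004}
Tay, Y.~C., K.~Jamieson, and H.~Balakrishnan (2004).
Collision-minimizing CSMA and its applications to wireless sensor networks. \emph{IEEE Journal on Selected Areas in Communications} 22(6), 1048--1057.

\bibitem[Vickrey(1961)]{vickrey1961}
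Vickrey, W. (1961).
Counterspeculation, auctions, and competitive sealed tenders. \emph{Journal of Finance} 16(1), 8--37.

\bibitem[Zhang et~al.(2023)]{zhang2023}
Zhang, H., L.-H. Merino, Z.~Qu, M.~Bastankhah, V.~Estrada-Gali\~nanes, and B.~Ford (2023).
F3B: A low-overhead blockchain architecture with per-transaction front-running protection. In \emph{5th Conference on Advances in Financial Technologies}. arXiv:2205.08529.

\end{thebibliography}

\end{document}
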